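\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[vlined]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon
\SetKwProg{algo}{Algorithm}{:}{}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\eps}{\varepsilon}

\title{Asymptotically optimal sketches for coding\\ with asymmetric information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of an $n$-bit string from a linear sketch when a prior on the string is known to the decoder but not to the encoder. Random parities have optimal length but no known efficient decoder. Existing efficient schemes lose a factor of $\log\log n$ (Andoni et al., 2017) or $(\log\log n)^2$ (Cheng and Li, SODA 2021), and both papers leave open whether this loss can be avoided. We show that it can. For every fixed $\eps>0$ we construct a sketch of $(1+\eps)H+O(r\log n)$ bits from which any string of probability at least $2^{-H}$ under the decoder's product prior is recovered in near-linear time, with failure probability $2^{-r}$. If the prior may be preprocessed, decoding takes time near-linear in the length of the sketch, which answers a second question of Andoni et al. A variant of the construction encodes sets within their Huffman length, with no overhead, as soon as that length exceeds a fixed power of $\log n$.
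\end{abstract}

\section{Introduction}

\emph{Coding with asymmetric information} is a one-way communication problem. Alice holds a string $x\in\{0,1\}^n$. Bob holds a \emph{prior} $p\in[0,1]^n$, where $p_i$ is his estimate of the probability that $x_i=1$. If Alice knew $p$, she could describe $x$ with about
\[
I_p(x)=\sum_{i:\,x_i=1}\log\frac1{p_i}+\sum_{i:\,x_i=0}\log\frac1{1-p_i}
\]
bits, the \emph{surprisal} of $x$. However, all she knows is an upper bound $H$ on the surprisal. She would like to send a \emph{sketch} of about $H$ bits from which Bob can recover $x$ efficiently.

This situation arises when the receiver is better informed than the sender. A server may hold the population frequency of every genetic variant, while a sequencing device only knows which variants it has seen. A router may know which tagged objects are likely to be nearby, while the tags do not \cite{AGHRW}. The owner of an outdated file may know which of its parts are likely to have changed \cite{CL}. In such examples $H$ is typically much smaller than $n$, and the $p_i$ range over many orders of magnitude.

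Our sketches are linear over $GF(2)$. They can therefore be maintained under updates of $x$, and the sketches of two sets can be combined into a sketch of their symmetric difference. Set reconciliation corresponds to the case where all $p_i$ are equal and small.

\subsection{Prior work}
\label{sec:prior}

Compression with information available only at the decoder goes back to Slepian and Wolf \cite{SW}. Interactive protocols for a prior known only to the receiver were introduced in \cite{AM}. With shared randomness, $\lceil H\rceil+r$ random parities identify $x$ except with probability $2^{-r}$. The whole difficulty is to decode efficiently.

Andoni, Ghaderi, Hsu, Rubenstein and Weinstein \cite{AGHRW} study the problem for sets. Bob knows a distribution $\mu$ on $[n]$, and Alice has a set $S$ whose \emph{Huffman length} $\sum_{i\in S}\log(1/\mu_i)$ is at most $m^*$. They give a linear sketch of $O(m^*\log\log n)$ bits with polynomial decoding time and failure probability $\delta$, for $\delta\ge1/\log n$. Their first open question is whether the factor $\log\log n$ can be replaced by a factor $O(\log(1/\delta))$, or even by an additive term $O(\log(1/\delta))$. Their second is whether preprocessing $\mu$ allows decoding in time polynomial in the sketch length and $\log n$.

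Cheng and Li \cite{CL} study \emph{asymmetric document exchange}, a special case of which appears in \cite{BZ}. Bob has a string that differs from $x$ only inside disjoint sets $S_1,\dots,S_t$, and in at most $k_j$ positions of $S_j$. Both parties know $s_j=|S_j|$ and $k_j$, but only Bob knows the sets. Essentially
\[
H^*=\sum_{j=1}^t\log\sum_{k\le k_j}\binom{s_j}{k}
\]
bits are necessary. Assuming $s_j\ge2k_j$, their protocol uses $O(\min(t,\log\log n)^2H^*)$ bits and near-linear time. An efficient protocol of optimal length was left open.

Optimal lengths are known in two restricted regimes. Universal polar codes \cite{HU,SaW} and spatially coupled codes \cite{KRU} achieve the capacity of all binary memoryless symmetric channels of a given capacity. In our terms this corresponds to $H+o(n)$ bits, which is optimal when $H=\Omega(n)$. The other regime is that of a uniform sparse prior. It is handled by BCH syndromes \cite{DORS} and by invertible Bloom lookup tables \cite{GM,HPW,BKW}, and the recent papers \cite{KPW,LXYZ} approach the counting bound. Liu et al.\ \cite{LXYZ} also treat a two-class prior, consisting of a set of erased positions and a sparse remainder, where the encoder knows the budget of each class.

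\subsection{Our contribution: overview}

We give one sketch that serves all product priors, is within a factor $1+\eps$ of optimal once $H$ is large compared to $r\log n$, and is decoded in near-linear time (Theorem~\ref{thm:main}). This has the following consequences, which Table~\ref{tab} compares with earlier results.
\begin{itemize}
\item The multiplicative form of the first question of \cite{AGHRW} and their second question both have a positive answer. So does the additive form, with zero overhead, when $m^*\ge\log^c n$ for a constant $c$ and $\delta\ge2^{-\sqrt{m^*}}$ (Theorem~\ref{thm:sets}).
\item Asymmetric document exchange needs only $O(H^*)$ bits for all parameters considered in \cite{CL}, at no cost in error probability and still in near-linear time. The constant is $1+\eps$ when $H^*$ is large compared to $t+r\log n$ (Theorem~\ref{thm:de}).
\end{itemize}

\begin{table}[h]
\centering\small
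\begin{tabular}{llll}
\toprule
\bfseries Method & \bfseries Setting & \bfseries Length (bits) & \bfseries Decoding time\\
\midrule
random parities & any prior & $\lceil H\rceil+r$ & exponential in $H$\\
Andoni et al.\ \cite{AGHRW} & sets & $O(m^*\log\log n)$ & $\mathrm{poly}(n)$\\
Cheng and Li \cite{CL} & document exchange & $O(\min(t,\log\log n)^2H^*)$ & $\Ot(n)$\\
\midrule
this paper & product priors & $(1+\eps)H+O(r\log n)$ & $\Ot(n)$\\
this paper & sets, $m^*\ge\log^cn$ & $m^*$ & $\Ot(n)$\\
this paper & document exchange & $O(H^*)$ & $\Ot(n)$\\
\bottomrule
\end{tabular}
\caption{Sketches for a prior known only to the decoder. Where $r$ appears, the failure probability is $2^{-r}$. After preprocessing, our sketches are decoded in time near-linear in their length.}
\label{tab}
\end{table}

The construction combines several known techniques. A main structure recovers the input up to a small two-sided error, and an independent linear \emph{stash} then corrects the output. This division of labour is used by Belazzougui, Kucherov and Walzer \cite{BKW}, whose stash is a BCH syndrome. In our main structure, coordinates are scattered into buckets that are searched exhaustively, as in \cite{Smith}, and candidates are tested in order of likelihood against a growing hash, as in \cite{BR}. The hashes are recovered column by column, as in \cite{LXYZ}, and are staggered as in the staircase construction of \cite{HU}. Our stash uses rounds of geometrically decreasing size, as is common in sparse recovery \cite{GLPS}, and it repairs its own mistakes by toggling, as in \cite{HPW}. The new task is to make both parts work, without knowing the prior, when single coordinates carry anything from a fraction of a bit to $\log n$ bits.

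Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:approx} presents the main structure and Section~\ref{sec:stash} the stash. They are combined in Section~\ref{sec:combined}, and Section~\ref{sec:appl} derives the results on sets and on document exchange.

\section{Sketching with a prior}
\label{sec:prelim}

\paragraph{Definition of a sketch.}
Logarithms are binary, $n\ge4$, and $\Ot$ hides powers of $\log n$. We identify strings with subsets of $[n]$ and write $\oplus$ for the symmetric difference. A \emph{sketch} of length $m$ is a random linear map $GF(2)^n\to GF(2)^m$ together with a decoder. As in \cite{AGHRW,CL}, the randomness is shared, and probabilities refer to a fixed input and a fixed prior. Hash functions are fully random. We work on a word RAM and assume that each $p_i$ can be read to $O(\log n)$ bits of precision.

Let $y=\{i:p_i>1/2\}$ be Bob's most likely string and let $z=x\oplus y$. By linearity Bob can turn the sketch of $x$ into that of $z$, so his task is to output $z$. We call a sketch \emph{fast} if encoding and decoding take time $\Ot(n)$, and if decoding takes time $\Ot(m)$ once the prior and the shared randomness have been preprocessed in time $\Ot(n^2)$.

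For $H\le n$, a prior that is uniform on $\lfloor H\rfloor$ coordinates shows that $m\ge\lfloor H\rfloor-1$ is necessary for success probability $1/2$. Conversely, at most $2^H$ strings have surprisal at most $H$. If $H\le\log n+O(1)$, we can thus use $\lceil H\rceil+r$ random parities and try all these strings in time $\Ot(nr)$. We call this the \emph{exhaustive sketch}.

\paragraph{Cost tables.}
A \emph{cost table with surcharge $\sigma\ge0$} gives each coordinate numbers $a_i\in[0,1]$ and $w_i$ with
\[
2^{-a_i}+2^{\sigma-w_i}\le1 .
\]
These are the costs of $z_i=0$ and $z_i=1$. Note that $w_i\ge\sigma+1$. A \emph{pattern} on $B\subseteq[n]$ is a subset $u\subseteq B$. Its \emph{weight} is $w(u)=\sum_{i\in u}w_i$ and its \emph{cost} is $c_B(u)=w(u)+\sum_{i\in B\setminus u}a_i$. Multiplying the inequalities above gives $\sum_{u\subseteq B}2^{\sigma|u|-c_B(u)}\le1$. Hence
\begin{equation}\label{eq:kraft}
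\text{at most $2^\gamma$ patterns, and at most $2^{\gamma-\sigma}$ nonempty ones, have cost at most $\gamma$.}
\end{equation}
These patterns can be listed without dead ends, by sorting $B$ according to $w_i-a_i\ge0$ and running a depth-first search. When $z$ is fixed we write $c(B)=c_B(z\cap B)$ and $c_i=c(\{i\})$, so that $c(B)=\sum_{i\in B}c_i$.

\paragraph{Balls into bins.}
We use negative association in the following form.

\begin{lemma}[\cite{DR}]\label{lem:na}
Let items be thrown independently into bins, and let $B_j$ be the set of items in bin $j$. If the set functions $f_j\ge0$ are nondecreasing under inclusion, then $\E\prod_jf_j(B_j)\le\prod_j\E f_j(B_j)$. In particular, any two of the variables $f_j(B_j)$ have nonpositive covariance.
\end{lemma}

\paragraph{Syndromes.}
We need two standard facts about algebraic codes \cite{MS,DORS}. First, take a vector over $GF(2^g)$ of length less than $2^g$. It can be recovered in polynomial time from its Reed--Solomon syndrome of $\rho$ symbols and any guess with $e$ marked erasures and $f$ errors, provided that $e+2f\le\rho$. Second, a BCH syndrome of $K\lceil\log(n+1)\rceil$ bits determines any subset of $[n]$ of size at most $K$. With fast polynomial arithmetic \cite{GG}, the BCH syndrome of a set $u$ is computed in time $\Ot(|u|+K)$ by a product tree. It is decoded in time $\Ot(K)$ by Pad\'e approximation and trace-based root finding. Both kinds of syndrome are linear over $GF(2)$.

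\section{Approximate recovery at the optimal rate}
\label{sec:approx}

Call integers $(q,g,\lambda,\sigma)$ \emph{admissible} if $q\ge20$, $g\ge15\log q$, $1\le\lambda\le q^2$, and
\[
\text{(a) }\ \sigma=0\text{ and }\lambda=q^2,\qquad\text{or}\qquad\text{(b) }\ \sigma=3g .
\]
Here $1/q$ is the precision, $g$ is the number of bits in a symbol, and $L=\lambda g$ will bound the cost of a coordinate. Case (a) yields the factor $1+\eps$, and case (b) yields the sketch that matches the Huffman length. In both cases
\begin{equation}\label{eq:adm}
0\le3-\sigma/g\le3\lambda/q^2 .
\end{equation}

\begin{theorem}\label{thm:approx}
For admissible parameters and $H\ge q^{11}L$, there is a sketch of at most $(1+31/q)H$ bits with the following properties.
\begin{enumerate}
\item[(i)] For every cost table with surcharge $\sigma$ and $\max_iw_i\le L$, and every $z$ with $c([n])\le H$, the decoder returns a set $\hat z$ of size $O(H)$ such that
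\[
\Pr[w(z\oplus\hat z)>17H/q]\le2\exp(-H/(q^{11}L)).
\]
\item[(ii)] The sketch is fast if $q,L=\Ot(1)$ and $H2^L=\Ot(n)$.
\end{enumerate}
\end{theorem}

\subsection{The issue of unknown profiles}

To search a bucket in the time available, we must keep its typical cost below $L$. Bucket costs are then far from concentrated, so buckets need hashes of very different lengths. We give each bucket a long stream of hash symbols and only store syndromes of columns of symbols. Once a bucket is solved, Bob can compute its remaining symbols, and they use up no part of a syndrome.

It is tempting to put the $\ell$th symbols of all buckets into one column. But the number of buckets that need their $\ell$th symbol depends on the prior, so Alice could not choose the syndrome lengths. We therefore start different buckets at different times. A column then contains equally many symbols of each index $\ell$, apart from boundary effects, and its expected demand is controlled by the total cost.

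\paragraph{Encoding a cell.}
Set
\[
C=q^{10}L,\qquad T=q^3,\qquad M=q^8,\qquad d=2\lambda+1,\qquad\rho=\frac{M\lambda}{q}\Big(1+\frac{20}q\Big).
\]
Coordinates are hashed into $N=\lceil H/((1-1/q)C)\rceil$ \emph{cells}, which are treated separately and with independent randomness. Within a cell, coordinates are hashed into $TM=q^{11}$ \emph{buckets}. For each $\tau\in\{0,\dots,T-1\}$, a fixed group of $M$ buckets has \emph{delay} $\tau$.

Every coordinate receives a uniformly random tag in $GF(2^g)^d$. The \emph{stream} of a pattern is the sum of the tags of its elements, and the stream of bucket $B$ is that of $z\cap B$. For a bucket of delay $\tau$, symbol $\ell$ of its stream belongs to \emph{column} $\tau+\ell$. A column has at most $dM<2^g$ symbols, and we store its Reed--Solomon syndrome of length $\rho$. The number of bits per cell is
\begin{equation}\label{eq:cellbits}
(T+d-1)\rho g\le(1+2/q)(1+20/q)\,C\le(1+24/q)\,C .
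\end{equation}

\paragraph{Decoding a cell.}
The \emph{base list} of a bucket $B$ consists of its patterns of cost at most $L$. A \emph{candidate} is either a pattern $u$ of the base list, with \emph{price} $c_B(u)$, or a pattern $u\oplus\{i\}$ with $u$ in the base list and $i\in B$, with price $c_B(u)+w_i-a_i$. The price is at least the cost of the pattern, with equality if $i\notin u$. The decoder is shown in Figure~\ref{fig:decode}.

\begin{figure}[t]
\begin{algorithm}[H]
\algo{\upshape\texttt{decodeCell}}{
mark all buckets as open\;
\For{$t=1,\dots,T+d-1$}{
guess column $t$: first symbols are $0$, later symbols of closed buckets are computed from their accepted patterns, and later symbols of open buckets are erased\;
correct the guess using the syndrome, and return $\varnothing$ if this fails\;
\For{\upshape each open bucket that has a symbol, say its $\ell$th, in column $t$}{
\lIf{\upshape $\ell=1$ and the symbol is $0$}{accept $\varnothing$ and close the bucket}
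\If{\upshape $\ell\ge2$ and a candidate of price at most $(\ell-1)g+\sigma$ matches symbols $1,\dots,\ell$}{accept one such candidate and close the bucket}
}
}
$\hat z\gets$ the union of the accepted patterns\;
\Return $\hat z$ if $w(\hat z)\le C$, and $\varnothing$ otherwise\;
}
\end{algorithm}
\caption{Decoding one cell. The output of the whole decoder is the union over all cells.}
\label{fig:decode}
\end{figure}

\subsection{Proof outline}

\begin{itemize}
\item Section~\ref{sec:crowded} shows that the true pattern of a bucket is usually a candidate, and that wrong patterns are rarely accepted.
\item Section~\ref{sec:demand} shows that all columns of a cell are likely to be within the correction capacity of their syndromes.
\item Section~\ref{sec:proofapprox} turns the resulting bound on the expected error of a cell into an exponential tail bound for the total error.
\end{itemize}
In the next two subsections we fix the coordinates of one cell and assume that their total cost is at most $C$. Every bucket $B$ then has $\E c(B)\le C/(TM)=L/q$.

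\subsection{Bounding crowded and fooled buckets}
\label{sec:crowded}

A bucket $B$ is \emph{crowded} if it is nonempty and $c(B)-\max_{i\in B}c_i>L/2$. Adding coordinates preserves this property.

\begin{lemma}\label{lem:crowded}
If $B$ is not crowded, then $c(B)\le3L/2$ and $z\cap B$ is a candidate of price $c(B)$. Moreover, $\E[c(B)\ind{B\text{ crowded}}]\le2L/q^2$ and $\Pr[B\text{ crowded}]\le4/q^2$.
\end{lemma}

\begin{proof}
Suppose that $B$ is nonempty and not crowded, and let $i\in B$ maximise $c_i$. Then $c(B)\le L/2+c_i\le3L/2$. The pattern $(z\cap B)\setminus\{i\}$ has cost at most $L/2+a_i\le L$, so it is in the base list. This proves the first claim.

If $B$ is crowded, then
\[
\sum_{i,j\in B,\ i\ne j}c_ic_j=\sum_{i\in B}c_i\,(c(B)-c_i)\ge c(B)\,L/2 .
\]
The left side has expectation at most $(\E c(B))^2\le L^2/q^2$, which gives the second claim. The third follows because a crowded bucket has $c(B)>L/2$.
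\end{proof}

A bucket $B$ is \emph{fooled} if one of two things happens. Either $z\cap B\ne\varnothing$ and its first symbol is $0$, or for some $2\le\ell\le d$ a nonempty pattern $u\neq z\cap B$ of cost at most $(\ell-1)g+\sigma$ matches its first $\ell$ symbols.

\begin{lemma}\label{lem:fooled}
With probability at least $1-3/q^2$, no bucket of the cell is fooled.
\end{lemma}

\begin{proof}
Fix the buckets. The streams of two distinct patterns differ by a uniformly random vector. The first event thus has probability at most $2^{-g}$. By \eqref{eq:kraft}, the second has probability at most $2^{(\ell-1)g}2^{-\ell g}=2^{-g}$ for each $\ell$. A union bound gives $TMd\,2^{-g}\le q^{11}\cdot3q^2\cdot q^{-15}$.
\end{proof}

\subsection{Bounding the demand of a column}
\label{sec:demand}

The number of symbols needed by a bucket is bounded by
\[
\ell(B)=\begin{cases}
0&\text{if }z\cap B=\varnothing,\\
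d&\text{if $z\cap B\ne\varnothing$ and $B$ is crowded},\\
\lceil(c(B)-\sigma)/g\rceil+1&\text{otherwise.}
\end{cases}
\]
In the last case $\sigma<c(B)\le3L/2$, so $2\le\ell(B)\le d$. It follows that $\ell(B)$ is nondecreasing in $B$. Put $\phi_1(B)=2\cdot\ind{z\cap B\ne\varnothing}$ and $\phi_\ell(B)=\ind{\ell\le\ell(B)}$ for $2\le\ell\le d$. The \emph{demand} $D_t$ of column $t$ is the sum of $\phi_\ell(B)$ over all pairs $(B,\ell)$ such that symbol $\ell$ of $B$ lies in column $t$.

\begin{lemma}\label{lem:demand}
With probability at least $1-8/q^2$, every column has $D_t\le\rho$.
\end{lemma}

\begin{proof}
For each $\ell$, a column contains the $\ell$th symbol of at most $M$ buckets, and all buckets have the same distribution. Also, $\sum_\ell\phi_\ell(B)$ equals $\ell(B)+1$ if $z\cap B\ne\varnothing$ and is $0$ otherwise. By Lemma~\ref{lem:crowded}, \eqref{eq:adm} and $d+1\le4\lambda$,
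\[
\frac{\E D_t}{M}\le\frac{\E c(B)}g+\Big(3-\frac\sigma g\Big)+(d+1)\Pr[B\text{ crowded}]
\le\frac\lambda q+\frac{3\lambda}{q^2}+\frac{16\lambda}{q^2}.
\]
Hence $\rho-\E D_t\ge M\lambda/q^2$. The summands of $D_t$ lie in $[0,2]$ and are nondecreasing functions of distinct buckets. Lemma~\ref{lem:na} gives $\operatorname{Var}D_t\le2\E D_t\le4M\lambda/q$. By Chebyshev's inequality, $\Pr[D_t>\rho]\le4q^3/(M\lambda)\le4q^{-5}$. There are at most $2q^3$ columns.
\end{proof}

The \emph{error} of a cell is the weight of the part of $z\oplus\hat z$ that lies in it.

\begin{lemma}\label{lem:cell}
The error of a cell of cost at most $C$ is at most $2C$, and its expectation is at most $4C/q$.
\end{lemma}

\begin{proof}
The first claim holds because the input and the output both have weight at most $C$. By Lemmas~\ref{lem:fooled} and~\ref{lem:demand}, except with probability $11/q^2\le1/q$, no bucket is fooled and all demands are at most $\rho$. We show by induction that all columns are then recovered correctly.

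Suppose that the columns before $t$ are correct. As no bucket is fooled, every pattern accepted so far is the true one. A bucket with $z\cap B=\varnothing$ is closed after its first symbol. By Lemma~\ref{lem:crowded}, any other bucket that is not crowded is closed after at most $\ell(B)$ symbols. Thus a symbol of index $\ell\ge2$ is erased only if $\ell\le\ell(B)$, and the only wrong guesses are first symbols of buckets with $z\cap B\neq\varnothing$. The number of erasures plus twice the number of errors is therefore at most $D_t\le\rho$, and column $t$ is recovered.

At the end, the union of the accepted patterns is a subset of $z$, so it is returned. It misses only coordinates in crowded buckets. By Lemma~\ref{lem:crowded}, these buckets have expected total cost at most $TM\cdot2L/q^2=2C/q$. The exceptional event contributes at most another $2C/q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}
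\label{sec:proofapprox}

Since $C\le H/q$, we have $H\le NC\le(1+3/q)H$. With \eqref{eq:cellbits} this gives the stated length, and $|\hat z|\le w(\hat z)\le NC=O(H)$.

\paragraph{Overfull cells.}
Let $U_j$ be the cost of cell $j$ divided by $C$. It is a sum of independent terms in $[0,q^{-10}]$ and has mean at most $1-1/q$. Chebyshev's inequality gives $\Pr[U_j>1]\le q^{-8}$. From $e^{2\xi}\le1+4\xi$ on $[0,1/2]$ we get $\E e^{2U_j}\le e^4$. By Cauchy--Schwarz,
\[
\E\exp(U_j\ind{U_j>1})\le1+e^2q^{-4}\le e^{1/q}.
\]
Lemma~\ref{lem:na} and Markov's inequality now show that $\sum_jU_j\ind{U_j>1}\le2N/q$, except with probability $e^{-N/q}$. A cell with $U_j>1$ has error at most $(U_j+1)C\le2U_jC$. Such cells therefore contribute at most $4NC/q$.

\paragraph{Other cells.}
Condition on the assignment of coordinates to cells. The errors $E_j$ of the cells with $U_j\le1$ are independent, and Lemma~\ref{lem:cell} gives $\E e^{E_j/(2C)}\le1+(e-1)\cdot2/q\le e^{4/q}$. Hence $\sum_jE_j\le2C\cdot5N/q$, except with probability $e^{-N/q}$. The total error is then at most $14NC/q\le17H/q$. As $N/q\ge H/(q^{11}L)$, this proves (i).

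\paragraph{Running time.}
There are $O(qH)$ buckets, each with a base list of at most $2^L$ patterns. For each $\ell$, sort the base list by the first $\ell$ symbols of the stream and break ties by cost. A cheapest matching candidate is then found with $|B|+1$ binary searches. All other work takes time $\mathrm{poly}(q,L,\log n)$ per cell and per coordinate. The total is $\Ot(n+H2^L)=\Ot(n)$. With preprocessing, we instead tabulate all $O((n+qH)2^L)=\Ot(n^2)$ candidates. Each test becomes a single binary search, and decoding takes time $\Ot(H)$. This proves (ii).\qed

\section{Exact recovery up to a constant factor}
\label{sec:stash}

The error left by Theorem~\ref{thm:approx} has small weight, but it may consist of $\Omega(H/q)$ cheap coordinates. A BCH syndrome would charge $\log n$ bits for each of them. The stash must therefore make use of the prior too.

\begin{theorem}\label{thm:stash}
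For $V\ge\log n$ there is a fast sketch of $O(V)$ bits with the following property. Suppose that the decoder is given weights $v_i\ge1$ with $\sum_i2^{-v_i}\le V$, and that $v(z)=\sum_{i\in z}v_i\le V$. Then it returns $z$, except with probability $2\exp(-\Omega(V/\log n))$. The sketch of a set $u$ can be computed in time $\Ot(|u|+V)$.
\end{theorem}

The sketch consists of independent \emph{rounds}, followed by a BCH syndrome. The decoder keeps a current guess, initially empty. By linearity it can always obtain the sketch of the \emph{residual}, the symmetric difference of $z$ and the guess. Each round toggles some coordinates of the guess. A wrong toggle just adds an element to the residual.

\subsection{A single round}

A round has parameters $K\ge1$ and $\Lambda\ge8$. Coordinates are hashed into $K$ buckets and receive random tags of $\lceil3\Lambda\rceil+17$ bits. Each bucket stores the sum of the tags of the input elements hashed to it.

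Given weights $v$, call $i$ \emph{small} if $v_i\le\Lambda$ and \emph{large} otherwise. The \emph{load} of a small coordinate is $v_i/\Lambda$, and the \emph{volume} of a set $B$ is $\sum_{i\in B}2^{-v_i}$. A bucket of volume more than $\Lambda/4$ has no candidates. In any other bucket $B$, the candidates are the sets $u$ and $u\oplus\{i\}$, where $u\subseteq B$, $v(u)\le\Lambda/4$, and $i\in B$ is small. If some candidate has the same tag sum as the part of the residual in $B$, the decoder toggles one such candidate. Large coordinates are never toggled.

A bucket of volume at most $\Lambda/4$ has at most $2^\gamma\prod_{i\in B}(1+2^{-v_i})\le2^{\gamma+\Lambda/2}$ subsets of weight at most $\gamma$. So there are at most $2^\Lambda$ choices of $u$, and at most $2^{2\Lambda}$ candidates. From now on let $\eta=2^{-12}$.

\begin{lemma}\label{lem:round}
Let the residual before the round consist of $Q$ large elements and of small elements with total load $P$. Assume that $P+Q\le\eta K$ and that $[n]$ has volume at most $\eta K\Lambda$. Then the total load $X$ of the small elements of the residual after the round satisfies
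\[
\E e^X\le\exp\big(P/32+\eta K2^{-\Lambda}\big).
\]
\end{lemma}

\begin{proof}
Let $z'$ be the residual before the round. Put $b_i=\min(v_i/\Lambda,1)$ for $i\in z'$, and $b_i=2^{-v_i}/\Lambda$ otherwise. Then $0\le b_i\le1$, $2^{-v_i}\le\Lambda b_i$ and $\sum_ib_i\le2\eta K$. Let $R_i$ be the sum of $b_j$ over the coordinates $j\ne i$ in the bucket of $i$. A small element $i\in z'$ is \emph{blocked} if $R_i>1/8$.

For a bucket $B$, let $Y_B$ be the total load of its blocked elements. Let $F_B$ indicate that some candidate other than $z'\cap B$ has the same tag sum as $z'\cap B$. We claim that $B$ contributes at most $Y_B+3F_B$ to $X$. Note that every candidate has load at most $5/4$. There are two cases.
\begin{itemize}
\item All small elements of $z'\cap B$ are blocked. Their load is then $Y_B$. It can grow only if $F_B=1$, and by at most $5/4$.
\item Some small $i\in z'\cap B$ is not blocked. Then $B$ has volume at most $1/2+\Lambda/8\le\Lambda/4$, and the other elements of $z'\cap B$ are small with total weight at most $\Lambda/8$. So $z'\cap B$ is a candidate, of load at most $9/8$. It is removed if $F_B=0$. Otherwise the new load is at most $9/8+5/4<3$.
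\end{itemize}
Given the buckets, the $F_B$ are independent and $\Pr[F_B=1]\le2^{-\Lambda-17}$. The conditional expectation of $\exp(3\sum_BF_B)$ is thus at most $(1+e^32^{-\Lambda-17})^K\le\exp(\eta K2^{-\Lambda})$.

It remains to bound $\E\exp(\sum_BY_B)$. Whichever bucket $i$ falls into,
\[
\E e^{R_i}\le\prod_j\Big(1+\frac{(e-1)b_j}K\Big)\le e^{2(e-1)\eta}\le1+4\eta .
\]
We have $e^{Y_B}\le1+Y_Be^{Y_B}$, and $Y_B\le1+R_i$ for every $i\in B$. Moreover $e^R\ind{R>1/8}\le9(e^R-1)$ for $R\ge0$. Summing over the small elements $i$ of $z'$, we get
\[
\E e^{Y_B}\le1+\sum_i\frac{b_i}K\,\E\big[e^{1+R_i}\ind{R_i>1/8}\big]\le1+\frac{36e\eta P}{K}\le\exp\Big(\frac P{32K}\Big).
\]
Since $Y_B$ is nondecreasing in $B$, Lemma~\ref{lem:na} completes the proof.
\end{proof}

\subsection{Early rounds}

If $V>n$ we simply store the input, so assume $V\le n$. Replace each $v_i$ by $\min(v_i,\lceil\log(2n/V)\rceil)$. The volume of $[n]$ is then at most $2V$. Define
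\[
\Lambda_0=\log\frac nV+\log\log n+8,\qquad
j_0=\max\Big(0,\Big\lceil\log\frac{\log n}{\Lambda_0}\Big\rceil\Big),\qquad
K=\Big\lceil\frac{2V}{\eta2^{j_0}\Lambda_0}\Big\rceil .
\]
We have $j_0\le\log\log n$ and $2^{j_0}\Lambda_0=\Theta(\log n)$, so $K=\Theta(V/\log n)$. Round $j$ uses the weights $v_i+j$ and the parameters
\[
(K_j,\Lambda_j)=\begin{cases}(2^{j_0-j}K,\ \Lambda_0)&\text{for }j\le j_0,\\(K,\ 2^{j_0-j}\Lambda_0)&\text{for }j\ge j_0.\end{cases}
\]
Thus the early rounds halve the number of buckets, and the late rounds halve their size. Let $J>j_0$ be the first index with $\Lambda_J<8$. We perform rounds $0,\dots,J-1$. The volume in round $j$ is at most $2^{1-j}V\le\eta K_j\Lambda_j$, as Lemma~\ref{lem:round} requires.

Let $P_j,Q_j,X_j$ be the quantities of Lemma~\ref{lem:round} in round $j$, and define $P_J,Q_J$ in the same way. From one round to the next, a large coordinate stays large. The ratio $(v_i+j)/\Lambda_j$ grows by a factor of at most $4$, and it exceeds $1$ when $i$ turns large. Therefore
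\begin{equation}\label{eq:step}
Q_{j+1}\ge Q_j\qquad\text{and}\qquad P_{j+1}+Q_{j+1}-Q_j\le4X_j .
\end{equation}

\begin{lemma}\label{lem:early}
We have $Q_{j_0}=0$. Except with probability $\sum_{j<j_0}e^{-\eta K_j/32}$, we also have $P_{j_0}\le\eta K/2$.
\end{lemma}

\begin{proof}
For $j\le j_0$, all weights are at most $\log(n/V)+2+\log\log n\le\Lambda_0$, so $Q_j=0$. Initially $P_0\le V/\Lambda_0\le\eta K_0/2$. Suppose that $P_j\le\eta K_j/2$ for some $j<j_0$. By Lemma~\ref{lem:round} and Markov's inequality, except with probability $e^{-\eta K_j/32}$,
\[
X_j\le\eta K_j\Big(\frac1{64}+\frac1{256}+\frac1{32}\Big)\le\frac{\eta K_j}{16}.
\]
Then \eqref{eq:step} gives $P_{j+1}\le\eta K_j/4=\eta K_{j+1}/2$.
\end{proof}

\subsection{Late rounds}

In the late rounds, elements may turn large, and they then stay in the residual. Bounding each round separately would lose a factor equal to the number of rounds, which can be of order $\log\log n$. We avoid this by bounding all rounds at once.

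\begin{lemma}\label{lem:late}
Condition on any history with $Q_{j_0}=0$ and $P_{j_0}\le\eta K/2$. Except with probability $e^{-\eta K/32}$, the final residual has at most $K$ elements.
\end{lemma}

\begin{proof}
Let $\tau$ be the first index $j\in\{j_0,\dots,J\}$ with $P_j+Q_j>\eta K$, or $J$ if there is none. This is a stopping time, and $\tau>j_0$. All sums below range over $j_0\le j<\tau$. The rounds use independent randomness, so applying Lemma~\ref{lem:round} to each round, conditionally on the earlier ones, gives
\[
\E\exp\Big(\sum\big(X_j-P_j/32-\eta K2^{-\Lambda_j}\big)\Big)\le1 .
\]
Except with probability $e^{-\eta K/32}$, the sum in the exponent is at most $\eta K/32$. Assume this, and put $\Sigma=\sum X_j$. By \eqref{eq:step}, $\sum P_j\le\eta K/2+4\Sigma$. Also $\sum2^{-\Lambda_j}\le2^{-8}+2^{-16}+\dots\le2^{-7}$. Hence
\[
\Sigma\le\frac{\eta K}{32}+\frac{\eta K}{64}+\frac\Sigma8+\frac{\eta K}{128},
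\]
that is, $\Sigma\le\eta K/16$. Summing \eqref{eq:step} yields $P_\tau+Q_\tau\le4\Sigma\le\eta K/4$, and so $\tau=J$. Since $\Lambda_J<8$, every small element now has load more than $1/8$. The residual thus has at most $8(P_J+Q_J)\le K$ elements.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stash}}

After the rounds we append a BCH syndrome for $K$ elements. By Lemmas~\ref{lem:early} and~\ref{lem:late}, it recovers the final residual, and hence $z$, except with probability $\theta+\theta^2+\theta^4+\cdots$, where $\theta=e^{-\eta K/32}$. So the failure probability is at most $2\theta$, a bound that is trivial if $\theta>1/2$.

The products $K_j\Lambda_j$ decrease geometrically, so the length is $O(K_0\Lambda_0+K\log n)=O(V)$. There are $O(\log\log n)$ rounds, and the sketch of a set $u$ takes time $\Ot(|u|+V)$. Candidates are found by sorting and binary search as in Section~\ref{sec:proofapprox}. This takes time $\Ot(n+K_02^{\Lambda_0})=\Ot(n)$ per round. Alternatively, all $\Ot(n2^{\Lambda_0})=\Ot(n^2)$ candidates can be tabulated in advance. The rounds toggle $O(V)$ coordinates in total, so decoding then takes time $\Ot(V)$.\qed

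\section{The sketch with stash}
\label{sec:combined}

Our final sketch has two independent components:
\begin{itemize}
\item the main structure of Theorem~\ref{thm:approx}, with budget $H'=(1+3/q)H$,
\item the stash of Theorem~\ref{thm:stash}, with budget $V=20(1+\lceil\log q\rceil)H/q$.
\end{itemize}
Bob decodes the main structure and obtains $\hat z$. He subtracts the sketch of $\hat z$ from the stash, recovers $z\oplus\hat z$ from what remains, and adds the two results.

\begin{lemma}\label{lem:combined}
Let the parameters be admissible, with $L\ge\log(qn/H)+\sigma+1$ and $q^{11}(L+\log n)\le H\le n$. Then the sketch has $(1+O(\log q/q))H$ bits. Whenever $I_p(x)+\sigma|z|\le H$, Bob recovers $z$ except with probability
\[
4\exp\Big(-\Omega\Big(\frac H{q^{11}(L+\log n)}\Big)\Big).
\]
The sketch is fast if $q=\Ot(1)$ and $H2^L=\Ot(n)$.
\end{lemma}

\begin{proof}
Let $\pi_i=\max(\min(p_i,1-p_i),H/(qn))$, which is at most $1/2$. Set $a_i=\log\frac1{1-\pi_i}$ and $w_i=\sigma+\log\frac1{\pi_i}$. Round both up by at most $1/n$ to numbers of $O(\log n)$ bits, keeping $a_i\le1$. This is a cost table with surcharge $\sigma$, and $w_i\le L$. Since $\log\frac1{1-\xi}\le2\xi$ on $[0,1/2]$,
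\[
c([n])\le I_p(x)+\sigma|z|+2H/q+1\le H' .
\]
Outside the exceptional event of Theorem~\ref{thm:approx}, we thus have $w(z\oplus\hat z)\le17H'/q\le20H/q$.

For the stash use the weights $v_i=w_i+\lceil\log q\rceil$. As $w_i\ge1$, we get $v(z\oplus\hat z)\le V$. Furthermore $2^{-w_i}\le1-2^{-a_i}\le a_i\le c_i$, so $\sum_i2^{-v_i}\le c([n])/q\le V$. Finally $V\ge\log n$, and $z\oplus\hat z$ is independent of the randomness of the stash. Hence Theorem~\ref{thm:stash} applies. The claims follow by adding the lengths, failure probabilities and running times of the two components.
\end{proof}

Choosing the parameters according to case (a) gives our main result.

\begin{theorem}\label{thm:main}
Fix $\eps>0$. For all $n$, $H$ and $r\ge1$ there is a linear sketch, depending only on $n,H,r,\eps$, such that
\begin{itemize}
\item its length is at most $(1+\eps)H+O_\eps(r\log n)$ bits,
\item for every prior $p$ and every $x$ with $I_p(x)\le H$, a decoder that knows $p$ recovers $x$ with probability at least $1-2^{-r}$,
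\item encoding and decoding take time $\Ot(n)$,
\item after preprocessing in time $\Ot(n^2)$, the decoder lists the positions where $x$ differs from the most likely string in time $\Ot(H+r)$.
\end{itemize}
\end{theorem}

\begin{proof}
Take a constant $q\ge20$ for which the factor in Lemma~\ref{lem:combined} is at most $1+\eps$. Replace $H$ by $\max(H,\kappa r\log n)$, where $\kappa$ is a large constant depending on $q$. If now $H>n$, store $x$ itself. Otherwise let $\sigma=0$, $\lambda=q^2$ and
\[
g=\max\big(\lceil15\log q\rceil,\ \lceil(\log(qn/H)+1)/q^2\rceil\big).
\]
Then $2^L=O_q(n/H)$, and in particular $L=O_q(\log n)$. If $\kappa$ is large enough, Lemma~\ref{lem:combined} applies and its failure probability is at most $2^{-r}$.
\end{proof}

\section{Coding sets and exchanging documents}
\label{sec:appl}

\paragraph{Coding sets.}
We return to the problem of \cite{AGHRW}. The Huffman length pays for an ordering of $S$, which Bob does not need. With parameters as in case (b), this slack covers all of our overhead.

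\begin{theorem}\label{thm:sets}
Let Bob know a distribution $\mu$ on $[n]$, and let Alice hold a set $S$ with $\sum_{i\in S}\log(1/\mu_i)\le m^*$. There are fast sketches, independent of $\mu$, with the following guarantees.
\begin{enumerate}
\item[(i)] For fixed $\eps>0$ and any $r\ge1$, the length is $(1+\eps)m^*+O_\eps(r\log n)$ and the failure probability is at most $2^{-r}$.
\item[(ii)] If $m^*\ge\log^cn$, where $c$ is an absolute constant, the length is at most $m^*$ and the failure probability is at most $2^{-\sqrt{m^*}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For numbers $\nu_i\ge0$, the prior $p_i=\nu_i/(1+\nu_i)$ satisfies
\begin{equation}\label{eq:odds}
I_p(S)=\sum_{i\in S}\log\frac1{\nu_i}+\sum_{i=1}^n\log(1+\nu_i)\le\sum_{i\in S}\log\frac1{\nu_i}+\frac32\sum_{i=1}^n\nu_i .
\end{equation}
Part (i) follows from Theorem~\ref{thm:main} with $\nu=\mu$.

For (ii), taking $c$ large lets us assume that $n$ is large and $m^*<n$, since otherwise we can store $S$ as a bit vector. Let
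\[
H=\Big(1-\frac1{\log n}\Big)m^*,\quad q=\lceil\log n\rceil^2,\quad g=\lceil15\log q\rceil,\quad\sigma=3g,\quad\lambda=3+\Big\lceil\frac{\log(qn/H)+1}g\Big\rceil .
\]
These parameters are admissible, $\sigma=O(\log\log n)$, and $H2^L=\Ot(n)$.

Put $\nu_i=\sqrt{m^*}\,(\mu_i+1/n)$ and $W=\sum_{i\in S}\log\frac1{\mu_i+1/n}$. Then $W\le m^*$ and $W\le|S|\log n$. The $\nu_i$ sum to $2\sqrt{m^*}$, so the most likely string $y$ has at most $2\sqrt{m^*}$ elements. For large $c$ we have $\log\sqrt{m^*}\ge\sigma+2$, and \eqref{eq:odds} gives
\[
I_p(S)+\sigma|S\oplus y|\le W-2|S|+(3+2\sigma)\sqrt{m^*}\le\Big(1-\frac2{\log n}\Big)m^*+(3+2\sigma)\sqrt{m^*}\le H .
\]
Lemma~\ref{lem:combined} applies. The length is $(1+O(\log\log n/\log^2n))H\le m^*$. The failure probability is $4\exp(-\Omega(m^*/\log^{23}n))$, which is at most $2^{-\sqrt{m^*}}$ for large $c$.
\end{proof}

In both parts $|y|\le2\sqrt{m^*}$, so after preprocessing Bob can output $S$ itself in time near-linear in the sketch length. For $m^*\ge\log n$, part (i) with $r=\lceil\log(1/\delta)\rceil$ has length $O(rm^*)$. For $1\le m^*<\log n$, the exhaustive sketch has length $m^*+r+O(1)$. So the factor $\log\log n$ of \cite{AGHRW} can be replaced by $O(\log(1/\delta))$ for every $m^*\ge1$ and $\delta\le1/2$.

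\paragraph{Asymmetric document exchange.}
We use the notation of Section~\ref{sec:prior}. Sets with $k_j=0$ play no role, so assume $1\le k_j\le s_j$. Write $s=\sum_js_j$.

\begin{theorem}\label{thm:de}
Asymmetric document exchange has one-way protocols with running time $\Ot(n)$ and the following guarantees.
\begin{enumerate}
\item[(i)] For fixed $\eps>0$ and any $r\ge1$, Alice sends $(1+\eps)H^*+O_\eps(t+r\log n)$ bits and the failure probability is at most $2^{-r}$.
\item[(ii)] If $s_j\ge2k_j$ for all $j$, Alice sends $O(H^*)$ bits and the failure probability is at most $\frac14\cdot2^{-\Omega(H^*/\log s)}+s^{-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H_j\ge1$ be the $j$th summand of $H^*$. In Bob's prior, a position of $S_j$ differs from his own string with probability $\min(k_j/s_j,1/2)$, and all other positions agree with it.

Suppose that $k_j\le s_j/2$, and let $h$ be the binary entropy function. Then $S_j$ contributes at most $s_jh(k_j/s_j)$ to the surprisal. By \cite[Ch.~10, Lemma~7]{MS}, this is at most $\log\binom{s_j}{k_j}+\frac12\log(8k_j)$. Moreover $k_j\le\log\binom{s_j}{k_j}\le H_j$. If $k_j>s_j/2$, the contribution is $s_j\le H_j+1$. In both cases it is at most $H_j+\frac12\log(8H_j)$. The surprisal is thus at most $(1+\eps)H^*+O_\eps(t)$, and also at most $\frac52H^*$. Theorem~\ref{thm:main} gives (i) after rescaling $\eps$.

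For (ii), we first make sure that $n\le s^4$. If $n$ is larger, both parties hash the coordinates to $s^4$ positions and add up the bits at each position. Except with probability $s^{-2}$, the hash is injective on $\bigcup_jS_j$. In that case the new instance has the same parameters, and its solution determines $x$. Now if $\frac52H^*\le\log n$, use the exhaustive sketch with $r=\lceil H^*\rceil+2$. Otherwise use Theorem~\ref{thm:main} with $r=\lceil H^*/\log n\rceil+2$. The length is $O(H^*)$ in both cases.
\end{proof}

The error bound of \cite{CL} is $2^{-\Omega(\min_jk_j)}+1/\mathrm{poly}(s)$, and the bound in (ii) is at least as good. This is clear if $H^*\ge s^{1/4}$. Otherwise $t$ and all $k_j$ are below $s^{1/4}$. The largest set then has $s_j\ge s^{3/4}$, so $H^*\ge k_j\log(s_j/k_j)\ge\frac12k_j\log s$.

Part (ii) also gives codes with the optimal redundancy $O(H^*)$ for the channel version of the problem in \cite{CL}. It suffices to append the sketch to the message, protected by an asymptotically good linear-time code \cite{Spielman} of length $O(H^*)$ that corrects $\sum_jk_j\le H^*$ errors.

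\section{Concluding remarks}

For product priors, an encoder that does not know the prior loses asymptotically nothing, even when decoding has to take near-linear time. We have not optimised the constants. The running time in Theorem~\ref{thm:main} is exponential in a power of $1/\eps$, and the exponent $c$ in Theorem~\ref{thm:sets} is large.

Some questions remain. For $m^*$ between $\omega(\log n)$ and $\log^cn$ we obtain the factor $1+\eps$, but not the additive overhead asked for in \cite{AGHRW}. In document exchange with many sets of bounded size, we obtain the optimal order but not the optimal leading constant. Finally, we pay $O(r\log n)$ bits for failure probability $2^{-r}$, where random parities pay $r$. Reducing this to $O(r)$ would, by a union bound, give a sketch of $O(H)$ bits that handles all strings of surprisal at most $H$ under a fixed prior at once. This would settle a further question of \cite{AGHRW}.

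\end{document}
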